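\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dif}{\,\mathrm d}

\begin{document}

\title[Existence for Schr\"odinger--Poisson systems]{A short proof of existence for nonlinear Schr\"odinger--Poisson systems with a nonradial charge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mercuri and Tyler proved that the system
\[
-\Delta u+u+\rho(x)\phi u=|u|^{p-1}u,\qquad -\Delta\phi=\rho(x)u^2\qquad\text{in }\R^3
\]
has positive mountain pass and least energy solutions for $p\in(2,5)$, under suitable conditions on a weight $\rho$ which either diverges or has a positive limit at infinity. We give a short proof of their existence theorems in full, including the delicate range $p\in(2,3)$. It uses no monotonicity trick, no global compactness theorem and no Brezis--Lieb lemma. These are replaced by one scaling inequality and a count of unit cubes.
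\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns positive solutions of
\begin{equation}\label{SP}
\left\{
\begin{array}{ll}
-\Delta u+u+\rho(x)\phi u=|u|^{p-1}u,\qquad &x\in\R^3,\\
-\Delta\phi=\rho(x)u^2, &x\in\R^3,
\end{array}
\right.
\end{equation}
where $p\in(2,5)$ and the weight $\rho\not\equiv0$ is continuous and nonnegative, with no symmetry. Such systems come from mean field models of charged quantum particles, in which Coulomb repulsion competes with a local attractive term.

For constant $\rho$, Ruiz \cite{Ruiz} found positive radial solutions for all $p\in(2,5)$ by means of the scaling $t^2u(tx)$. Ambrosetti and Ruiz \cite{AR} then obtained multiple solutions through the monotonicity trick of Struwe and Jeanjean \cite{Struwe,J99}. Variable weights were studied by Cerami and Vaira \cite{CV} for $p>3$, and by Bonheure and Mercuri \cite{BM} for $p\ge3$. When $p<3$ two obstacles meet: Palais--Smale sequences are not known to be bounded, and bounded ones may lose mass at infinity.

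Mercuri and Tyler \cite{MT} overcame both. They solve a family of perturbed problems by the monotonicity trick, bound the solutions by a Pohozaev identity, and then remove the perturbation. For bounded $\rho$, compactness comes from a decomposition of Palais--Smale sequences into bubbles, which rests on local and nonlocal Brezis--Lieb lemmas for the energy and for its derivative. The later treatment of coercive weights by Dutko, Mercuri and Tyler \cite{DMT} also passes through perturbed problems. Here we work with the original functional throughout, and we decompose nothing.

\subsection{Main results}
Write $\|u\|^2=\int(|\nabla u|^2+u^2)$ and
\[
\phi_u(x)=\int\frac{\rho(y)u^2(y)}{4\pi|x-y|}\dif y,\qquad D(u)=\int\rho\,\phi_uu^2 .
\]
On the space $E=\{u\in H^1(\R^3):D(u)<\infty\}$ consider
\[
I=A-F,\qquad A(u)=\frac12\|u\|^2+\frac14D(u),\qquad F(u)=\frac1{p+1}\int u_+^{p+1}.
\]
The mountain pass level of $I$ is
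\begin{equation}\label{level}
c=\inf_{\gamma\in\Gamma}\max_{s\in[0,1]}I(\gamma(s)),\qquad
\Gamma=\{\gamma\in C([0,1],E):\gamma(0)=0,\ I(\gamma(1))<0\}.
\end{equation}
A \emph{least energy critical point} is one that minimises $I$ among the nonzero critical points. If $\rho$ has a finite limit $\rho_\infty>0$ at infinity, then $I^\infty$ and $c^\infty$ denote the functional and the level for the constant weight $\rho_\infty$. For $p<3$ we assume:
\begin{equation}\label{K}\tag{K}
\text{there is } k>-\frac{2(p-2)}{p-1}\text{ such that }\rho(tx)\ge t^k\rho(x)\text{ for all }t\ge1,\ x\in\R^3.
\end{equation}

\begin{theorem}[{\bf Coercive case}]\label{T1}
Let $p\in(2,5)$ and let $\rho\in C(\R^3)$ be nonnegative, with $\rho(x)\to+\infty$ as $|x|\to\infty$. If $p<3$, assume \eqref{K}. Then $I$ has a critical point at level $c$, and it has a least energy critical point. Each of them gives a solution $(u,\phi_u)\in E\times D^{1,2}(\R^3)$ of \eqref{SP} with positive components.
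\end{theorem}

\begin{theorem}[{\bf Non-coercive case}]\label{T2}
Let $p\in(2,5)$ and let $\rho\in C(\R^3)$ be nonnegative, with $\rho(x)\to\rho_\infty\in(0,\infty)$ as $|x|\to\infty$. If $p<3$, assume \eqref{K}. Suppose that either
\[
\text{\rm(i)}\quad c<c^\infty,\qquad\text{or}\qquad\text{\rm(ii)}\quad\rho\le\rho_\infty\text{ and }\rho\not\equiv\rho_\infty .
\]
Then the conclusions of Theorem \ref{T1} hold, with $E=H^1(\R^3)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1--4 and Corollaries 1--2 of \cite{MT}, numbered as in the arXiv version. For $p<3$, that paper assumes $\rho\in W^{1,1}_{\rm loc}$ and $k\rho\le x\cdot\nabla\rho$, with the same range of $k$. Then $r\mapsto r^{-k}\rho(r\xi)$ is locally absolutely continuous and nondecreasing on $(0,\infty)$ for almost every direction $\xi$, and \eqref{K} follows by continuity. We need no derivative of $\rho$. For $p<3$, the paths in \cite{MT} also have more restricted endpoints than those in \eqref{level}; the Appendix shows that the levels are the same. The semiclassical results of \cite{MT} are independent of its existence theory and are not treated here.
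\end{remark}

For $p<3$ the proof has three steps. Condition \eqref{K} enters only through a scaling inequality $A(u_t)\le t^mA(u)$.

First, a slight dilation of an almost optimal path is still almost optimal, and its upper part is bounded. This gives a bounded Palais--Smale sequence at level $c$ directly. The idea is not new: it is the mechanism of an abstract theorem of Guida and Rolando \cite{GR}, who trace it to Ambrosetti and Struwe \cite{AS}. See \cite{J97} for a related use of dilations. With a free endpoint the argument takes a few lines, and we include it.

Second, the same inequality and the convexity of $A$ give the Pohozaev inequality, with no computation on the nonlocal term. Ros-Oton and Serra \cite{RS} used one-sided scaling in this way to prove nonexistence results in star-shaped domains. The path through a solution in Lemma \ref{lower} follows \cite{JT,Ruiz}.

Third, $I(u)-\frac14I'(u)u$ is the integral of a local density which does not involve $\rho$. Along a bounded sequence, its integral is negative on only a bounded number of unit cubes. We discard everything far from those cubes and use lower semicontinuity near them. This replaces the global compactness theorem \cite[Proposition 2]{MT}. Subdivision into cubes is classical in this subject \cite{BC,Lions}, and counting the places where the energy exceeds a threshold goes back at least to \cite{SU}. We have not seen it used in place of the splitting lemma for \eqref{SP}.

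\subsection{Related questions}
Question B of \cite{MT} asks whether the mountain pass solutions have least energy when $p\in(2,3]$. Lemma \ref{lower}(b) shows that they do for $p=3$. We leave the case $p<3$ open.

\subsection{Outline}
Section \ref{prelim} contains the functional setting and the two scaling lemmas. Section \ref{minmax} reduces both theorems to showing that no mass escapes to infinity. This is verified in Section \ref{coercive} for Theorem \ref{T1} and in Section \ref{noncoercive} for Theorem \ref{T2}.

\subsection{Notation}
Integrals are over $\R^3$ unless a domain is shown, and $C$ denotes positive constants. We set $D^{1,2}=\{\phi\in L^6:\nabla\phi\in L^2\}$ and $Q_z=z+[0,1)^3$ for $z\in\Z^3$. A \emph{PS sequence at level $d$} is a sequence $(u_n)\subset E$ with $I(u_n)\to d$ and $I'(u_n)\to0$ in $E^*$. Whenever $p<3$, condition \eqref{K} is in force. Constant weights satisfy it with $k=0$, so Sections \ref{prelim} and \ref{minmax} also apply to $I^\infty$.

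\section{Preliminaries}\label{prelim}

\subsection{The space $E$}
We use the following standard facts; see \cite{MMVS} and \cite[Sections 1 and 2.1]{DMT}. Up to a constant factor, $D(u)^{1/4}$ is the norm of $\sqrt{\rho(y)}\,u(y)/|x-y|$ in $L^4_x(L^2_y)$. With the norm $\|u\|_E=\|u\|+D(u)^{1/4}$, the space $E$ is a Banach space in which $C_c^\infty$ is dense. The functional $A$ is convex, $A$ and $F$ are of class $C^1$, and
\[
I'(u)w=\int\big(\nabla u\cdot\nabla w+uw+\rho\,\phi_uuw-u_+^pw\big).
\]
For $u\in E$, the function $\phi_u$ is the unique solution in $D^{1,2}$ of $-\Delta\phi=\rho u^2$, and $\int|\nabla\phi_u|^2=D(u)$. If $\rho$ is bounded, then $E=H^1$ with equivalent norms, by the Hardy--Littlewood--Sobolev inequality.

Since $A=I+F$ and $F(u)\le C\|u\|^{p+1}$, we have the following criterion:
\begin{equation}\label{bdd}
\text{a set on which $I$ and one of $F$, $\|\cdot\|$ are bounded above is bounded in $E$.}
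\end{equation}

\subsection{Positivity and weak limits}\label{pos}
Let $u\ne0$ be a critical point of $I$. Testing with $\min\{u,0\}$ gives $u\ge0$. As $\rho u^2\in L^3_{\rm loc}$, the potential $\phi_u\in W^{2,3}_{\rm loc}$ is locally bounded, and the usual subcritical bootstrap gives $u\in W^{2,r}_{\rm loc}$ for all $r<\infty$. The strong maximum principle \cite[Theorem 8.19]{GT}, applied to $-\Delta u+(1+\rho\phi_u)u\ge0$, gives $u>0$. Hence $\phi_u>0$, and $(u,\phi_u)$ solves \eqref{SP}.

\begin{lemma}[{\bf Weak limits}]\label{weak}
Let $(u_n)$ be a bounded PS sequence with $u_n(\cdot+y_n)\rightharpoonup v$ in $H^1$. If $y_n=0$ for all $n$, then $v$ is a critical point of $I$. If $|y_n|\to\infty$ and $\rho\to\rho_\infty\in(0,\infty)$ at infinity, then $v$ is a critical point of $I^\infty$.
\end{lemma}

\begin{proof}
Let $\sigma=\rho$ in the first case and $\sigma=\rho_\infty$ in the second, so that $\rho(\cdot+y_n)\to\sigma$ locally uniformly. Along a subsequence, $\phi_{u_n}(\cdot+y_n)\rightharpoonup\phi$ in $D^{1,2}$, and the translates of $u_n$ and $\phi_{u_n}$ converge almost everywhere and in $L^r_{\rm loc}$ for $r<6$. Testing with $\psi(\cdot-y_n)$, where $\psi\in C^\infty_c$, we find in the limit
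\[
-\Delta v+v+\sigma\phi v=v_+^p,\qquad-\Delta\phi=\sigma v^2
\]
in the sense of distributions. By Fatou's lemma $v\in E$, and by uniqueness $\phi$ is the Newtonian potential of $\sigma v^2$. The density of $C_c^\infty$ completes the proof.
\end{proof}

\subsection{Scaling and the Pohozaev inequality}
In this subsection $p<3$. Set
\[
u_t(x)=t^{2+k}u(tx),\qquad m=3+2k,\qquad q=(2+k)(p+1)-3 .
\]
The lower bound on $k$ says precisely that $q-m=2(p-2)+k(p-1)>0$. It also gives $k>-1$, so $q>m>1$.

\begin{lemma}[{\bf Scaling inequality}]\label{scaling}
For $t\ge1$, the map $u\mapsto u_t$ is a bounded linear operator on $E$, and
\[
A(u_t)\le t^mA(u),\qquad F(u_t)=t^qF(u).
\]
\end{lemma}

\begin{proof}
A change of variables gives the formula for $F$, as well as $\|u_t\|^2=t^m\int|\nabla u|^2+t^{m-2}\int u^2$. By \eqref{K} we have $\rho(x/t)\le t^{-k}\rho(x)$, so
\[
D(u_t)=t^{3+4k}\iint\frac{\rho(x/t)u^2(x)\,\rho(y/t)u^2(y)}{4\pi|x-y|}\dif x\dif y\le t^mD(u).\qedhere
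\]
\end{proof}

\begin{lemma}[{\bf Pohozaev inequality}]\label{poh}
If $I'(u)=0$, then $qF(u)\le mA(u)$. If moreover $\rho$ is constant and $k=0$, then $\frac{\mathrm d}{\mathrm dt}I(u_t)=0$ at $t=1$.
\end{lemma}

\begin{proof}
Recall that $u\ge0$. We first check that $x\cdot\nabla u\in L^2$, by Agmon's method \cite{Agmon}. Let $\omega=\min\{e^{|x|/2},n\}$, so that $|\nabla\omega|\le\omega/2$. Testing the equation with $\omega^2u$ and dropping the nonnegative Coulomb term gives, for every $R>0$,
\[
\frac34\|\omega u\|^2\le\|\omega u\|^2-\int|\nabla\omega|^2u^2\le\int\omega^2u^{p+1}
\le e^R\int u^{p+1}+C\|u\|_{L^{p+1}(|x|>R)}^{p-1}\|\omega u\|^2 .
\]
Fix $R$ so large that the last coefficient is below $\frac12$, and let $n\to\infty$. We get $e^{|x|/2}u\in H^1$.

Hence $t\mapsto u_t$ is differentiable in $L^2$, with derivative $(2+k)u+x\cdot\nabla u$ at $t=1$. Also $u^p\in L^2$, because $p<3$, and $\int u^p\,x\cdot\nabla u=-3F(u)$. The convexity of $A$ and the equation $A'(u)=F'(u)$ now give, whenever $u_t\in E$,
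\begin{equation}\label{tangent}
A(u_t)-A(u)\ge\int u^p(u_t-u)=(t-1)\,qF(u)+o(t-1)\qquad\text{as }t\to1 .
\end{equation}
For $t>1$ the left side is at most $(t^m-1)A(u)$. Dividing by $t-1$ and letting $t\downarrow1$ proves the first claim. If $\rho$ is constant and $k=0$, then $A(u_t)$ is a polynomial in $t$, and \eqref{tangent} holds on both sides of $1$. So the derivative of $A(u_t)$ at $t=1$ is $qF(u)$, which is also that of $F(u_t)$.
\end{proof}

\section{The min-max setting}\label{minmax}

For $0\le u\in C_c^\infty\setminus\{0\}$ and $t\to\infty$, we have $A(t^2u(t\,\cdot))=O(t^3)$ and $F(t^2u(t\,\cdot))=t^{2p-1}F(u)$. Since $2p-1>3$, the class $\Gamma$ is not empty. There is $r>0$ such that $I(u)\ge\frac14\|u\|^2$ whenever $\|u\|\le r$, so every path in $\Gamma$ meets the set $\{\|u\|=r\}$. Thus $0<c<\infty$.

\subsection{Bounded PS sequences}
We use the following case of the quantitative deformation lemma \cite[Lemma 2.3]{Willem}. Let $\epsilon,M>0$, and suppose that $\|I'(u)\|_{E^*}\ge8\epsilon$ whenever $|I(u)-c|\le2\epsilon$ and $\|u\|_E\le M+2$. Then there is a continuous map $\eta:E\to E$ such that
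\begin{itemize}
\item $I(\eta(u))\le I(u)$ for all $u$, and $\eta(u)=u$ if $|I(u)-c|>2\epsilon$;
\item $I(\eta(u))\le c-\epsilon$ if $I(u)\le c+\epsilon$ and $\|u\|_E\le M$.
\end{itemize}

\begin{proposition}[{\bf A bounded PS sequence}]\label{PS}
There is a bounded PS sequence at level $c$.
\end{proposition}

\begin{proof}
If $p<3$, put $T_tu=u_t$ and $G=F$. If $p\ge3$, put $T_tu=tu$, $G=\|\cdot\|^2$ and $m=4$. For $t>1$, the difference $t^mI(u)-I(T_tu)$ is at least $(1-t^{m-q})G(T_tu)$ in the first case, by Lemma \ref{scaling}. It is at least $\frac12(t^2-1)G(T_tu)$ in the second, by homogeneity. So in both cases there is $\theta>0$ such that
\begin{equation}\label{gain}
I(T_tu)+\theta(t^m-1)\,G(T_tu)\le t^mI(u)\qquad\text{for }u\in E,\ 1<t\le2 .
\end{equation}
Given $0<\epsilon<c/2$, choose $\gamma\in\Gamma$ with $\max I\circ\gamma\le c+\epsilon/2$. Define $t\in(1,2)$ by $t^m(c+\epsilon/2)=c+\epsilon$, so that $t^m-1\ge\epsilon/(3c)$. By \eqref{gain}, the path $T_t\gamma$ belongs to $\Gamma$, and each of its points $w$ satisfies
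\[
I(w)+\frac{\theta\epsilon}{3c}\,G(w)\le c+\epsilon .
\]
If $I(w)\ge c-\epsilon$, this gives $G(w)\le6c/\theta$. Then $\|w\|_E\le M$ by \eqref{bdd}, with $M$ independent of $\epsilon$.

If the hypothesis of the deformation lemma held, $\eta\circ T_t\gamma$ would be a path in $\Gamma$ on which $I\le c-\epsilon$, which is impossible. So there is $u$ with $|I(u)-c|\le2\epsilon$, $\|u\|_E\le M+2$ and $\|I'(u)\|_{E^*}<8\epsilon$. Let $\epsilon\to0$.
\end{proof}

\subsection{Lower bounds on critical points}

\begin{lemma}[{\bf Lower bounds}]\label{lower}
Let $u\ne0$ be a critical point of $I$.
\begin{enumerate}
\item[(a)] We have $\|u\|\ge\delta$ and $I(u)\ge\delta\|u\|^2$, where $\delta>0$ does not depend on $u$.
\item[(b)] If $p\ge3$, or if $\rho$ is constant, there is $\gamma\in\Gamma$ such that $\max I\circ\gamma=I(u)$ and $\gamma(s)$ is a positive function for each $s>0$. In particular $I(u)\ge c$.
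\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows from $\|u\|^2\le(p+1)F(u)\le C\|u\|^{p+1}$. If $p<3$, Lemma \ref{poh} gives $I(u)\ge(1-m/q)A(u)$. If $p\ge3$, then $I(u)=I(u)-\frac14I'(u)u\ge\frac14\|u\|^2$.

(b) Consider the curve $t\mapsto tu$ if $p\ge3$, and $t\mapsto t^2u(t\,\cdot)$ if $p<3$. It is continuous from $[0,\infty)$ to $E$ and starts at $0$. Along it, the energy is respectively
\[
h(t)=\alpha t^2+\beta t^4-F(u)t^{p+1}\qquad\text{or}\qquad h(t)=\alpha t+\beta t^3-F(u)t^{2p-1},
\]
with $\alpha,\beta>0$. We have $h'(1)=0$, by $I'(u)u=0$ in the first case and by Lemma \ref{poh} in the second. The function $h'(t)/t^3$, respectively $h'(t)/t^2$, is strictly decreasing. So $h$ has its maximum at $t=1$ and tends to $-\infty$. A long enough initial piece of the curve, reparametrised, is the required path.
\end{proof}

\subsection{Reduction to a statement at infinity}
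We say that $(u_n)$ has a \emph{profile at infinity} $v$ if $v\ne0$ and, along a subsequence, $u_n(\cdot+z_n)\rightharpoonup v$ in $H^1$ for some $z_n\in\Z^3$ with $|z_n|\to\infty$.

\begin{proposition}[{\bf Existence criterion}]\label{criterion}
Suppose that no bounded PS sequence at a level $d\le c$ has a profile at infinity. Then the conclusions of Theorem \ref{T1} hold.
\end{proposition}

\begin{proof}
Let $(u_n)$ be a bounded PS sequence at a level $d\le c$. We show that $d$ is a critical value. We may assume that $u_n\to u$ weakly in $H^1$ and almost everywhere, and then $I'(u)=0$ by Lemma \ref{weak}. Put $w_n=u_n-u$. As in Lions' lemma \cite{Lions}, summing the Sobolev inequalities on the unit cubes gives
\[
\int|w_n|^{p+1}\le C\|w_n\|^2\,\max_{z\in\Z^3}\|w_n\|_{L^{p+1}(Q_z)}^{p-1}.
\]
Let $z_n$ attain the maximum. Suppose that the maximum stays away from zero along a subsequence. Then $|z_n|\to\infty$, since $w_n\to0$ in $L^{p+1}_{\rm loc}$. Therefore $\|u\|_{L^{p+1}(Q_{z_n})}\to0$, and by Rellich's theorem any weak limit point of $u_n(\cdot+z_n)$ is nonzero. This is excluded by hypothesis. Hence $u_n\to u$ in $L^{p+1}$, and
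\[
\|u_n\|^2+D(u_n)=(p+1)F(u_n)+o(1)\longrightarrow(p+1)F(u)=\|u\|^2+D(u).
\]
As $\liminf\|u_n\|\ge\|u\|$ and $\liminf D(u_n)\ge D(u)$, both terms converge. So $I(u)=d$.

By Proposition \ref{PS}, it follows that $c$ is a critical value. Let $c^*$ be the infimum of $I$ over the nonzero critical points. Then $0<c^*\le c$ by Lemma \ref{lower}(a). By the same lemma and \eqref{bdd}, a minimising sequence is a bounded PS sequence at level $c^*$. So $c^*$ is a critical value too. The critical points at the levels $c$ and $c^*$ are nonzero, and they give positive solutions by Section \ref{pos}.
\end{proof}

\section{Existence: coercive weights}\label{coercive}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that a bounded sequence $(u_n)\subset E$ has a profile at infinity $v$. Along a subsequence, $\rho(x+z_n)u_n^2(x+z_n)\to+\infty$ for almost every $x$ with $v(x)\ne0$. Fatou's lemma in the double integral gives $D(u_n)\to\infty$, a contradiction. So Proposition \ref{criterion} applies.
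\end{proof}

\section{Existence: non-coercive weights}\label{noncoercive}

In this section $\rho\to\rho_\infty\in(0,\infty)$ at infinity, so that $E=H^1$.

\begin{lemma}[{\bf The cost of a profile}]\label{cost}
If a bounded PS sequence $(u_n)$ at level $d$ has a profile at infinity $v$, then $I^\infty(v)\le d$.
\end{lemma}

\begin{proof}
For $w\in H^1$ and $\Omega\subset\R^3$, set
\[
J(w;\Omega)=\int_\Omega\Big[\frac14\big(|\nabla w|^2+w^2\big)-\Big(\frac1{p+1}-\frac14\Big)w_+^{p+1}\Big].
\]
Then $J(w;\R^3)=I(w)-\frac14I'(w)w$, and the same identity holds with $I^\infty$ in place of $I$. In particular $J(u_n;\R^3)\to d$. At a critical point of either functional, $J(\,\cdot\,;\R^3)$ equals the energy, so it is nonnegative by Lemma \ref{lower}(a).

Call $Q_z$ \emph{bad} for $u_n$ if $J(u_n;Q_z)<0$. On a bad cube, Sobolev's inequality gives
\[
\|u_n\|_{H^1(Q_z)}^2<C\|u_n\|_{H^1(Q_z)}^{p+1},
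\]
so $\|u_n\|_{H^1(Q_z)}$ exceeds a fixed positive constant. The number of bad cubes is therefore bounded independently of $n$.

Let $u_n(\cdot+z_n)\rightharpoonup v$, as in the definition of a profile. List $0$, $z_n$ and the indices of the bad cubes, repeating entries if necessary so that the length of the list does not depend on $n$. This gives finitely many sequences in $\Z^3$. After passing to a subsequence, the difference of any two of them is either constant or divergent. Group together those with constant difference, and choose one sequence from each group:
\[
y_n^0=0,\quad y_n^1=z_n,\quad y_n^2,\ \dots,\ y_n^l,\qquad |y_n^i-y_n^j|\to\infty\ \text{ for }i\ne j .
\]
We may assume that $u_n(\cdot+y_n^j)\rightharpoonup v_j$ in $H^1$ for each $j$, with $v_1=v$. By Lemma \ref{weak}, $v_0$ is a critical point of $I$, and the other $v_j$ are critical points of $I^\infty$.

Fix a large integer $R$ and put $K_R=[-R,R)^3$. The boxes $y_n^j+K_R$ are unions of unit cubes, they cover all the bad cubes, and they are disjoint for large $n$. Every remaining cube makes a nonnegative contribution to $J$, so
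\[
J(u_n;\R^3)\ge\sum_{j=0}^lJ\big(u_n(\cdot+y_n^j);K_R\big).
\]
On $K_R$ the quadratic part of $J$ is weakly lower semicontinuous, and the other part converges by Rellich's theorem. Letting $n\to\infty$ and then $R\to\infty$, we obtain
\[
d\ge\sum_{j=0}^lJ(v_j;\R^3)\ge J(v_1;\R^3)=I^\infty(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A profile at infinity $v$ of a bounded PS sequence is a nonzero critical point of $I^\infty$, by Lemma \ref{weak}. In view of Proposition \ref{criterion} and Lemma \ref{cost}, it suffices to show that $I^\infty(v)>c$.

Let $\gamma$ be the path given by Lemma \ref{lower}(b) for $I^\infty$ and $v$. Under (i), that lemma gives $I^\infty(v)\ge c^\infty>c$. Under (ii), we have $I(w)<I^\infty(w)$ for every positive $w\in H^1$, so $\gamma\in\Gamma$. The maximum of $I\circ\gamma$ is at least $c>0$, so it is attained at some $s>0$. Therefore
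\[
c\le I(\gamma(s))<I^\infty(\gamma(s))\le I^\infty(v).\qedhere
\]
\end{proof}

\section*{Appendix: the choice of endpoint}

Let $p<3$. In \cite[Section 3]{MT}, the paths defining $c$ end at a fixed $\bar v\ne0$ with $A(\bar v)\le\frac12F(\bar v)$. Those defining $c^\infty$ end in the set where $I^\infty+\frac12F<0$. In each case the endpoint is confined to a nonempty subset of the region of negative energy. To see that the levels agree with \eqref{level}, it is enough to show that $\{I<0\}$ is path connected. Indeed, any path in $\Gamma$ can then be prolonged to a prescribed endpoint without changing its maximum. The same argument applies to $I^\infty$.

The set $\{I<0\}$ is open, so we need only join two of its points $u,w\in C_c^\infty$. Let $\zeta$ be the polygonal path from $u$ to $\max\{u,w\}$ to $w$. Each $\zeta(s)$ lies above $u$ or above $w$, so $F(\zeta(s))\ge\min\{F(u),F(w)\}>0$. Since $q>m$, Lemma \ref{scaling} gives $T>1$ such that $I(\zeta(s)_T)<0$ for all $s$. By the same lemma, the continuous curves $t\mapsto u_t$ and $t\mapsto w_t$, $1\le t\le T$, stay in $\{I<0\}$. Together, these three curves join $u$ to $w$.

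\end{document}
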